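\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{The Bit Complexity of $\ell_p$-Subspace Sketches in Small Dimensions, Offline and in a Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell_p$-subspace sketch of an $n\times d$ matrix $A$ is a data structure that returns $(1\pm\eps)\|Ax\|_p^p$ for all $x$. Let $d$ be constant and $\beta=2(d-1)/(d+2p)$. For odd $p$, Li, Lin and Woodruff showed that the memory needed is $\eps^{-\beta}$ up to logarithmic factors, both offline and in a stream. Li recently obtained $O(\eps^{-\beta})$ words offline for all $p\ge1$.

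We determine the number of \emph{bits} up to a constant factor in both models, for every $d\ge2$, every real $p>0$ other than an even integer, and $n\ge\poly(1/\eps)$. It is $\Theta(\eps^{-\beta}+\log n)$ offline and $\Theta(\eps^{-\beta}\log\log(1/\eps)+\log n)$ in one pass. In particular, the known lower bound is exactly right offline and cannot be attained in a stream. For point queries to support vector machines, the corresponding bounds are $\Theta(\eps^{-2d/(d+3)})$ and $\Theta(\eps^{-2d/(d+3)}\log\log(1/\eps))$ bits.
\end{abstract}

\section{Introduction}
We ask how many bits of a matrix $A$ must be remembered in order to estimate $\|Ax\|_p$ for every $x$, and whether more are needed when the rows are seen only once.

\begin{definition}
In the $\ell_p$-subspace sketch problem, the input is a matrix $A$ with $d$ columns, at most $n$ rows, and integer entries in $[-n,n]$. The task is to build a data structure $Q$ such that, with probability at least $2/3$, $Q(x)=(1\pm\eps)\|Ax\|_p^p$ holds simultaneously for all $x\in\R^d$. In the streaming version the rows arrive one at a time.
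\end{definition}

Replacing $n$ by a power of $n$ covers all entries of $O(\log n)$ bits. For even $p$ the function $\|Ax\|_p^p$ is a polynomial and can be stored exactly. For other $p\ge1$, the dependence on $\eps$ is roughly $\eps^{-2}$ once $d=\Omega(\log(1/\eps))$ \cite{LWW}. In this paper $d\ge2$ and $p>0$ are constants, and
\[
\beta=\frac{2(d-1)}{d+2p}.
\]

Li, Lin and Woodruff \cite{LLW} proved a lower bound of $\Omega(\eps^{-\beta})$ bits for non-even $p\ge1$. For integer $p$ they gave an upper bound of $\tilde O(\eps^{-\beta})$ words, and a streaming version that costs a further $\poly(\log\log n)$ factor and an additive $\polylog n$. They also applied these bounds to the point query problem for support vector machines (SVMs) of Andoni et al.\ \cite{ABL}.

Their sketch is a weighted subset of the rows, and the optimal size of such a subset is now known. For $p=1$ it is $\Theta(\eps^{-\beta})$ by work of Bourgain, Lindenstrauss and Milman \cite{BLM}, Matou\v{s}ek \cite{Mat} and Siegel \cite{Sie}. Li \cite{Li} proved the same upper bound for all $p\ge1$. A row takes $\Theta(\log(1/\eps))$ bits after rounding, so a logarithmic gap in memory remains. Closing it offline is a question about metric entropy in the uniform norm. The case $d=2$, $p=1$ follows from Bronshtein's theorem \cite{Bro}. Siegel and Xu \cite{SX} found the analogous entropy in $L_2$ for ReLU networks and asked whether the logarithms can be removed in the uniform norm.

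For streams, Wang, Woodruff, Xie and Zhou \cite{WWXZ} recently showed that $\ell_p$-subspace embeddings in general dimension can be maintained in as many words as offline, up to logarithmic factors in $d/\eps$. Two questions remain in constant dimension: (1) do $O(\eps^{-\beta})$ bits suffice, and (2) does a stream require more?

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Model}&\textbf{Earlier lower bound}&\textbf{Earlier upper bound}&\textbf{This paper, $p>0$}\\ \hline
Offline&$\Omega(\eps^{-\beta})$, $p\ge1$ \cite{LLW}&$O(\eps^{-\beta}\log\frac1\eps)$, $p\ge1$ \cite{Li}&$\Theta(\eps^{-\beta})$\\
One pass&$\Omega(\eps^{-\beta})$, $p\ge1$ \cite{LLW}&$\eps^{-\beta}\polylog\frac1\eps$, $p\in\Z$ \cite{LLW}&$\Theta(\eps^{-\beta}\log\log\frac1\eps)$\\ \hline
\end{tabular}
\caption{Memory in bits, for $p\notin2\Z$ and $n$ a large fixed power of $1/\eps$.}
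\label{tab}
\end{table}

\subsection{Our Results}
The answer to both questions is yes; see Table~\ref{tab}. Below, $C$ is a large constant depending on $d$ and $p$.

\begin{theorem}\label{thm:offline}
Let $p\in(0,\infty)\setminus2\Z$ and $n\ge\eps^{-C}$. The optimal size of an $\ell_p$-subspace sketch is $\Theta(\eps^{-\beta}+\log n)$ bits. Such a sketch can be built in randomized polynomial time.
\end{theorem}

\begin{theorem}\label{thm:stream}
Let $p\in(0,\infty)\setminus2\Z$ and $n\ge\eps^{-C}$. The optimal space of a randomized one-pass algorithm for the $\ell_p$-subspace sketch problem is
\[
\Theta\big(\eps^{-\beta}\log\log(1/\eps)+\log n\big)\ \text{bits}.
\]
\end{theorem}

The upper bounds hold for every $n$. The streaming upper bound includes all working memory, while the lower bound counts only the memory kept between rows. The streaming algorithm uses exhaustive search, and we do not claim polynomial update time. Tight bounds for the affine problem and for SVMs follow in Theorems~\ref{thm:affine} and~\ref{thm:svm}.

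\subsection{Our Techniques}
\subsubsection{Lower Bound}
As in \cite{BLM,LLW}, we start from spherical harmonics. We use them to show that a streaming sketch can add up vectors in $\R^M$, with $M\asymp\eps^{-\beta}$, accurately in every coordinate. We then prove that this takes $\Omega(M\log\log M)$ bits. The hard input fluctuates on $\log\log M$ time scales, and at a typical moment the state must reveal a constant amount of information per coordinate and scale.

A $\log\log(1/\delta)$ cost for failure probability $\delta$ is known for counting with multiplicative error \cite{NY,AHNY}, and deterministic counting with additive error was treated by Wang \cite{Wang}. We adapt the labeling of states by their possible counts from \cite{ABJ,Wang} to randomized algorithms. The idea of letting the algorithm abort comes from \cite{MWY}.

\subsubsection{Upper Bound}
We split $|\ip{a,x}|^p$ into dyadic scales. At each fine scale the data pass through a chain of Misra--Gries summaries \cite{MG} whose capacities shrink geometrically, like the buffers of \cite{KLL}. Points evicted from one summary are paired by a low-crossing matching, as in \cite{Mat}, and a hash function moves mass within each pair. Since a summary reuses its hash function for all evictions, the mass concentrates on fewer and fewer points, and little of it travels far down the chain.

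The resulting errors are small on average but may be large at a few queries. We record those exceptions separately, in the spirit of Birman and Solomjak \cite{BS}. This avoids the logarithmic loss of a union bound.

\subsubsection{Streaming Upper Bound}
The chain already works in one pass. The factor $\log\log(1/\eps)$ arises from rounding weights online. To get multiplicative error, we cut the stream into blocks, each with its own ellipsoid. An old block lies close to a hyperplane when viewed in a later ellipsoid. It therefore has a much smaller coreset, and the saving pays for merge and reduce \cite{BeS}. Storing rows at low precision relative to a preconditioner also appears in \cite{WWXZ}.

\section{Preliminaries}
\paragraph{Notation.}
Put $m=d-1$ and $\bar p=\min(p,1)$, and write $|\cdot|$ for the Euclidean norm. Constants $C,c>0$ depend only on $d$ and $p$, and $\eps$ is sufficiently small. We assume that the digits of $p$ are available. Real numbers are evaluated to $C\log(n/\eps)$ bits, which makes arithmetic errors negligible; we say so when fewer bits are stored.

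Let $f_\mu(x)=\int|\ip{a,x}|^p\,d\mu(a)$. Measures are nonnegative unless called signed. Let $\Gamma$ be the boundary of $[-1,1]^d$ and $\|f\|_\infty=\sup_\Gamma|f|$. Up to sign, a nonzero row is a weighted point on one of $d$ faces of $\Gamma$. These faces can be treated separately, so we may assume that the points lie on $\Gamma_1=\{1\}\times[-1,1]^m$. If $\mu$ on $\Gamma$ has mass $O(1)$, then moving the query or the atoms by $\delta$ changes $f_\mu$ by $O(\delta^{\bar p})$. Averaging over the sphere shows that $\|f_\mu\|_\infty=O(1)$ forces mass $O(1)$.

The \emph{cells of level $j$} are obtained by cutting each face into $2^{jm}$ equal cubes. We identify a cell with its center. For $x\in\Gamma$ and $u\ge2^{-j}$,
\begin{equation}\label{eq:count}
\#\{\text{level-$j$ cells $q$ of }\Gamma_1:\ |\ip{q,x}|\le u\}\le Cu2^{jm}.
\end{equation}
Indeed, if $|x_i|\ge1/(2d)$ for some $i\ge2$, count along the $i$-th axis. Otherwise $|\ip{q,x}|\ge1/2$ for all $q$.

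\paragraph{Normalization.}
Let $F$ be a sum of functions $|Bx|^p$, for matrices $B$, with $n^{-C}|x|^p\le F(x)\le n^C|x|^p$. If $p\ge1$ then $F$ is convex, and if $p\le1$ it is subadditive. By Carath\'eodory's theorem, the convex hull of $\{F\le1\}$ lies in $\{F\le d+1\}$. John's theorem thus gives a matrix $U$ with $F(x)\asymp|Ux|^p$. We call $y=Ux$ \emph{normal coordinates} for $F$. The entries of $U$ need $O(\log n)$ bits, so $U$ can be found by enumeration in polynomial time and $O(\log n)$ space.

Our algorithms store $A^\top A$ exactly and project each query onto the row space of $A$. The product of the nonzero eigenvalues of $A^\top A$ is a positive integer. Hence, for a suitable constant $C_0$, the function $G_0(x)=|n^{-C_0}x|^p$ is at most $\|Ax\|_p^p$ on the row space. It therefore suffices to achieve error
\begin{equation}\label{eq:goal}
C\eps\,(\|Ax\|_p^p+G_0(x))\qquad\text{for all }x.
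\end{equation}

\paragraph{Spherical Harmonics.}
The operator on $L_2(\bS^{d-1})$ with kernel $|\ip{a,x}|^p$ multiplies harmonics of even degree $k$ by a number $\lambda_k$. For $p\in(0,\infty)\setminus2\Z$,
\begin{equation}\label{eq:eig}
|\lambda_k|\asymp(1+k)^{-(d+2p)/2}.
\end{equation}
This follows from the classical Gamma function formula for $\lambda_k$; see \cite{Rub}, or \cite[Lemma 2.1]{LLW} for $p\ge1$.

\paragraph{Matchings and Partial Colorings.} We use two known results.

\begin{lemma}[\cite{CW}]\label{lem:cw}
Any $R$ points in $\R^m$ have a matching with $\lfloor R/2\rfloor$ edges, computable in polynomial time, such that every hyperplane strictly separates the ends of at most $CR^{1-1/m}$ edges.
\end{lemma}

For $m=1$, match consecutive points. For such a matching on $\Gamma_1$ and any absolutely continuous $g$, we have
\begin{equation}\label{eq:bv}
\sum_{\{a,a'\}}\big(g(\ip{a,x})-g(\ip{a',x})\big)^2\le CR^{1-1/m}\Big(\int_{-d}^d|g'|\Big)^2\qquad(x\in\Gamma).
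\end{equation}
To see this, bound one factor of each square by $\int_{-d}^d|g'|$ and the other by the integral of $|g'|$ between the two arguments.

\begin{lemma}[\cite{LM}]\label{lem:lm}
Let $v_i\in\R^R$ and $c_i\ge0$ satisfy $\sum_ie^{-c_i^2/16}\le R/16$. There is $y\in[-1,1]^R$ with at least $R/2$ coordinates equal to $\pm1$ and $|\ip{v_i,y}|\le c_i|v_i|$ for all $i$.
\end{lemma}

\paragraph{Encoding Integer Vectors.}
A vector in $\Z^M$ with at most $R$ nonzero entries and $\ell_1$ norm at most $W$ can be stored and updated in
\begin{equation}\label{eq:code}
O\big(R\log(2+M/R)+R\log(2+W/R)\big)
\end{equation}
bits. List the nonzero entries and the gaps between them in a prefix code of logarithmic length, and use concavity of the logarithm.

\section{$\ell_p$-Subspace Sketch Lower Bound}\label{sec:lower}
Fix $\alpha=10^{-4}$ and let $\ell_h=2\cdot4^h$. We begin by showing that a slowly increasing sequence is nearly linear on most scales.

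\begin{lemma}\label{lem:mono}
Let $0=D_0\le D_1\le\dots\le D_T\le2\alpha T$, extended by constants on both sides. If $t$ is a uniform integer in $(T/2,T]$ and $h$ is uniform in $[H]$, then
\[
\Pr\Big[|D_t-2D_{t-\ell_h}+D_{t-2\ell_h}|>\frac{4^h}{2\sqrt H}\Big]\le520\alpha.
\]
\end{lemma}
\begin{proof}
Let $a_\ell(t)=(D_t-D_{t-\ell})/\ell\ge0$. Then $\sum_{t\in\Z}a_\ell(t)\le2\alpha T$, and $a_{2\ell}(t)$ is the mean of $a_\ell(t)$ and $a_\ell(t-\ell)$. Let $\Psi(a)=a-a^2/2$ on $[0,1]$ and $\Psi(a)=1/2$ for $a\ge1$. By concavity, the numbers
\[
\Psi(a_{2\ell}(t))-\tfrac12\Psi(a_\ell(t))-\tfrac12\Psi(a_\ell(t-\ell))
\]
are nonnegative. Their sum over $t\in\Z$ and $\ell=1,2,4,\dots$ telescopes, and is at most $2\alpha T$ because $0\le\Psi(a)\le a$.

The event in the lemma says that $|a_\ell(t)-a_\ell(t-\ell)|>1/(4\sqrt H)$ for $\ell=\ell_h$. If both values are at most $1$, the number displayed above then exceeds $1/(128H)$. This happens for at most $256\alpha TH$ pairs $(t,h)$, a fraction of at most $512\alpha$. One of the two values exceeds $1$ with probability at most $8\alpha$.
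\end{proof}

The next lemma is the core of the lower bound.

\begin{lemma}\label{lem:sum}
Let $M$ be large and $T=\lfloor(\log M)^{1/3}\rfloor$. Suppose that a one-pass algorithm reads $z_1,\dots,z_T\in\R^M$ with $|z_t|\le2\sqrt M$ and, with probability at least $2/3$, estimates all coordinates of $\sum_tz_t$ within $\alpha T$. Then it uses $\Omega(M\log\log M)$ bits.
\end{lemma}
\begin{proof}
Taking medians of $O(1)$ copies reduces the failure probability to $\alpha$.

\emph{The distribution.} Let $H=\lfloor\frac12\log_4T\rfloor$. For each $h\in[H]$, cut $[T]$ into consecutive intervals of length $4^h$, the last one possibly shorter. Give each interval $I$ of each of these partitions independent uniform signs $\xi_{I,i}$ for $i\in[M]$, and set
\[
z_{t,i}=H^{-1/2}\sum_{I\ni t}\xi_{I,i}\ \in\ \Sigma:=H^{-1/2}\{-H,\dots,H\}.
\]
Then replace each entry, independently with probability $T^{-2}$, by a uniform element of $\Sigma$. We regard the randomness of this replacement as a variable attached to the interval $\{t\}$.

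The \emph{columns} $(z_{t,i})_{t\le T}$ are independent, and each takes every value in $\Sigma^T$ with probability at least $\pi_0=(T^2|\Sigma|)^{-T}$. Since $\E z_{t,i}^2\le2$ and $z_{t,i}^2\le H$, the norm condition holds with probability $1-o(1)$. Fixing the coins gives a deterministic algorithm that fails with probability at most $2\alpha$. Let $S_t$ be its state after $z_t$.

\emph{Aborting.} Order the columns at random, and let $B$ consist of the first $b$, where $b$ is uniform in $\{0,\dots,\lceil M/2\rceil-1\}$. The probability that the first wrong answer is in position $b+1$ is at most $2/M$. Say that the algorithm \emph{aborts} if some answer in $B$ is wrong. By Markov's inequality we can fix $B$ and all variables of its columns so that, for uniform $i\notin B$,
\begin{equation}\label{eq:abort}
\Pr[\text{abort}]\le6\alpha,\qquad\Pr[\text{no abort, and answer $i$ is wrong}]\le6/M.
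\end{equation}
Aborting now depends only on $S_T$.

\emph{Plausible histories.} Fix $i\notin B$ and call its column $X$. Let $\mathcal F_t$ consist of the variables of the other columns whose intervals contain a time after $t$. For $y\in\Sigma^t$, let $L_t(y)$ be the probability, given $\mathcal F_t$, that a run with $y$ in column $i$ reaches the observed state $S_t$. With $\pi=T^{-2}|\Sigma|^{-T}$, define
\[
P_t=\{y\in\Sigma^t:L_t(y)\ge\pi^{2t}\max L_t\},\qquad
D_t=\sum_{u\le t}X_u-\min_{y\in P_t}\sum_{u\le t}y_u.
\]
Variables whose intervals begin after $t$ do not affect the state at time $t$. So $P_t$ is determined by $S_t$ and the variables whose intervals contain both $t$ and $t+1$.

Condition on $X$ and let $\rho_t(y)=L_t(y)/L_t(X_{\le t})$. This is a likelihood ratio for the pair $(S_t,\mathcal F_t)$, so $\E\rho_t(y)\le1$. If both histories are continued by $X_{t+1}$, then $(S_{t+1},\mathcal F_{t+1})$ is the same function of $(S_t,\mathcal F_t)$ in both runs. Summing over the preimages of this function gives
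\[
\E[\rho_t(y)\mid S_{t+1},\mathcal F_{t+1}]\le\rho_{t+1}(yX_{t+1}).
\]
By Markov's inequality and a union bound, with probability $1-O(1/T)$ we have $\rho_t(y)\le1/\pi$ and $\rho_{t+1}(yX_{t+1})\ge\pi\rho_t(y)$ for all $t$ and $y$. In that case $y\in P_t$ implies
\[
\rho_{t+1}(yX_{t+1})\ge\pi^{2t+1}\ge\pi^{2t+2}\max\rho_{t+1},
\]
that is, $yX_{t+1}\in P_{t+1}$. Consequently $0=D_0\le D_1\le\dots\le D_T$ and $X\in P_T$.

Call a non-aborting final state $s$ \emph{doubtful} if its $i$-th answer is wrong for some $y\in P_T$. Since $\mathcal F_T$ is empty, this $y$ satisfies $\Pr[S_T=s,X=y]\ge\pi_0\pi^{2T}\Pr[S_T=s]$. By \eqref{eq:abort}, the probability of a doubtful state, averaged over $i$, is at most
\[
\frac{6}{M\pi_0\pi^{2T}}=\frac{e^{O(T^2\log T)}}{M}=o(1).
\]
Hence the following hold with probability at least $1-7\alpha$ over $i$ and the input: $D$ is nondecreasing, $D_T\le2\alpha T$, and no entry of column $i$ was replaced. By Lemma~\ref{lem:mono} there is a fixed $t>T/2$ such that, with probability at least $1-527\alpha>0.9$ over $i$, $h$ and the input, no entry of column $i$ was replaced and
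\begin{equation}\label{eq:second}
|D_t-2D_{t-\ell_h}+D_{t-2\ell_h}|\le4^h/(2\sqrt H).
\end{equation}

\emph{Decoding.} Let $I_h$ be the last full interval of length $4^h$ that ends by time $t$, so $I_h\subset(t-\ell_h,t]$. Suppose we are given $S_t$ and all variables except the signs attached to $I_1,\dots,I_h$. These intervals lie in $(t-\ell_h,t]$, so we can compute $P_t$, $D_{t-\ell_h}$ and $D_{t-2\ell_h}$. By \eqref{eq:second} we then know $\sum_{u\le t}X_u$ within $4^h/(2\sqrt H)$. Subtracting the known terms gives $\sum_{g\le h}4^g\xi_{I_g,i}$ within $4^h/2$. As $\sum_{g<h}4^g<4^h/3$, the sign of this estimate is $\xi_{I_h,i}$.

Now consider the $H(M-|B|)$ signs $\xi_{I_h,i}$ with $i\notin B$, and condition on all other variables. Apply the chain rule in the order $h=H,\dots,1$, and then Fano's inequality. Given $S_t$, the average entropy per sign is at most the binary entropy of $0.1$, which is less than $1/2$. So $S_t$ has entropy at least $HM/4=\Omega(M\log\log M)$.
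\end{proof}

\begin{lemma}\label{lem:embed}
Let $p\notin2\Z$. There are $x_1,\dots,x_M\in\bS^{d-1}$ such that for every $z\in\R^M$ with $|z|\le2\sqrt M$, some signed measure $\nu$ on $\bS^{d-1}$ of total variation at most $V=CM^{1/\beta}$ satisfies $f_\nu(x_i)=z_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\delta=cM^{-1/m}$, and choose the points $\pm x_i$ to be $3\delta$-separated. Take a smooth $\chi$ supported in $[-1,1]$ with $\chi(0)=1$, and put
\[
g(x)=\sum_iz_i\big(\chi(|x-x_i|^2/\delta^2)+\chi(|x+x_i|^2/\delta^2)\big).
\]
The bumps have disjoint supports. So for each fixed $l\ge0$, the $l$-th power of the spherical Laplacian maps $g$ to a function of $L_2$ norm $O(\delta^{-2l})$. Write $g=\sum_{k\text{ even}}g_k$ in spherical harmonics. H\"older's inequality gives $\sum_k(1+k)^{d+2p}\|g_k\|_2^2\le C\delta^{-(d+2p)}$. By \eqref{eq:eig}, the density $\sum_k\lambda_k^{-1}g_k$ has $L_2$ norm at most $CM^{1/\beta}$. Let $\nu$ have this density. Then $f_\nu=g$ in $L_2$, and hence everywhere by continuity.
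\end{proof}

We now reduce vector summation to sketching. Take $M=\lfloor c_1\eps^{-\beta}\rfloor$. Given $z_t$, split the measure from Lemma~\ref{lem:embed} as $V(\mu_+-\mu_-)$, where $\mu_\pm$ have mass at most $1$. For a large integer $K=\poly(1/\eps)$, round the points to $K^{-1}\Z^d$ and then the weights down to multiples of $K^{-d-1}$. This changes $f_{\mu_\pm}$ by at most $\eps$ on the sphere. Up to a fixed scale, each rounded measure is an integer matrix with at most $K^{d+1}$ rows.

Feed these matrices to two sketches, one for each sign, after boosting their success probability by medians. The rescaled difference of the answers at $x_i$ estimates $\sum_tz_{t,i}$ within $C\eps VT$, which is at most $\alpha T$ when $c_1$ is small. Lemma~\ref{lem:sum} now applies. Offline, the same reduction with $T=1$ recovers any $z\in\{\pm1\}^M$, which takes $\Omega(M)$ bits. Finally, a sketch of the single row $(1,j,0,\dots,0)$ determines $j\in[n]$ through its zero set. We have proved the following.

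\begin{theorem}\label{thm:lower}
Let $p\in(0,\infty)\setminus2\Z$ and $n\ge\eps^{-C}$. An $\ell_p$-subspace sketch needs $\Omega(\eps^{-\beta}+\log n)$ bits, and a one-pass algorithm needs $\Omega(\eps^{-\beta}\log\log(1/\eps)+\log n)$ bits.
\end{theorem}

\section{$\ell_p$-Subspace Sketch Upper Bound}\label{sec:upper}
We first approximate $f_\mu$ with additive error $O(\eps)$, for a finitely supported $\mu$ on $\Gamma_1$ of mass at most $1$. After changing $\eps$ by a constant factor, assume that $N:=\eps^{-\beta}=2^{mj_0}$ for an integer $j_0$. Let $J=\lceil\log_2(1/\eps)/\bar p\rceil$, and let $\mathcal X$ be the set of cells of $\Gamma$ of level at most $J$, so $|\mathcal X|=\poly(N)$. We replace each query by the center of its level-$J$ cell, at a cost of $O(\eps)$.

When a level $j$ is fixed, we write $k=j-j_0$, $M=2^{jm}$ and
\begin{equation}\label{eq:sigma}
\sigma(R)=2^{-jp}R^{(1-1/m)/2}=R\,\eps\,2^{-kp}(N/R)^{(1+1/m)/2}.
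\end{equation}
We also put $\eta_k=2^{-\lceil m+p+2\rceil|k|}$, so that
\begin{equation}\label{eq:eta}
\eta_k\,\sigma(M)/N\le\eps4^{-|k|}.
\end{equation}

\begin{lemma}\label{lem:scales}
There are $O(1)$ \emph{types}, each assigning a function $\phi_q$ to every cell $q$ of $\Gamma_1$, such that for $a\in\Gamma_1$ and $x\in\Gamma$,
\[
|\ip{a,x}|^p=\sum_{\mathrm{types}}\sum_{j=0}^Jc_j(a)\,\phi_{q_j(a)}(x)+O(\eps).
\]
Here $q_j(a)$ is the level-$j$ cell containing $a$, and $c_j(a)\in[0,1]$ is explicit and depends on the type. For each type and level $j$, and all $x,x'\in\Gamma$:
\begin{enumerate}
\item[(i)] $|\phi_q(x)|\le C2^{-jp}$ and $\|(\phi_q(x))_q\|_2\le C\sigma(M)$;
\item[(ii)] $\|(\phi_q(x)-\phi_q(x'))_q\|_2\le C\sigma(M)(2^j|x-x'|)^{\bar p}$;
\item[(iii)] the matching of Lemma~\ref{lem:cw} on any $R$ cells satisfies $\sum_{\{q,q'\}}(\phi_q(x)-\phi_{q'}(x))^2\le C\sigma(R)^2$.
\end{enumerate}
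\end{lemma}
\begin{proof}
Let $\ell=\lceil p\rceil+2$. In each cell $q$ take a regular grid of $\ell^m$ nodes $v$, with tensor Lagrange polynomials $L_v$, and set $\Pi_qa=\sum_vL_v(a)\delta_v$. For $q=q_J(a)$, this signed measure has total weight $1$ and bounded variation. So replacing $\delta_a$ by it costs $O(2^{-J\bar p})=O(\eps)$. If $q'$ is the parent of $q$, then interpolation in $q$ reproduces the Lagrange polynomials of $q'$, and hence
\[
\Pi_qa-\Pi_{q'}a=\sum_vL_v(a)(\delta_v-\Pi_{q'}v).
\]
Each measure $\delta_v-\Pi_{q'}v$ annihilates polynomials of degree less than $\ell$. It has the form $\sum_ib_i\delta_{q+2^{-j}t_i}$ for one of $O(1)$ patterns $(b_i,t_i)$. Telescope over $j$. We take as types the patterns and their negatives, scaled so that the coefficients lie in $[0,1]$. At level $0$ the patterns are single nodes; there is only one cell, and (i)--(iii) are immediate.

For $j\ge1$ we have $\phi_q(x)=2^{-jp}\psi(x,2^j\ip{q,x})$, where $\psi(x,u)=\sum_ib_i|u+\ip{t_i,x}|^p$. For $|u|\ge C$, the binomial series gives
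\[
\psi(x,u)=|u|^p\sum_{l\ge\ell}\binom plu^{-l}\sum_ib_i\ip{t_i,x}^l,
\]
so $\psi$ and its first derivatives are $O(u^{-2})$. For bounded $u$, the function $\psi$ is bounded, H\"older of order $\bar p$, and has an integrable derivative in $u$. By \eqref{eq:count},
\[
\sum_q(1+2^j|\ip{q,x}|)^{-4}\le CM^{1-1/m}.
\]
This gives (i), and (ii) for $|x-x'|\le2^{-j}$. At larger distances (ii) follows from (i). Part (iii) follows from \eqref{eq:bv}.
\end{proof}

We treat one type at a time, with an arbitrarily small constant failure probability. The task is to approximate $\sum_j\sum_qw_q\phi_q$, where $w_q\ge0$ and the weights on each level sum to at most $1$.

Next we introduce a norm for errors that are cheap to record. Fix an even integer $r$ so large that $\kappa=2d/(\bar pr)$ satisfies $2\kappa\le\min(1,p/(2m))$. For a function $e$ and $0\le s\le J-j_0$, define a vector $\nabla_se$ indexed by the cells $x$ of $\Gamma$ of level $j_0+s$. Its entry is $e(x)$ if $s=0$, and $e(x)-e(\text{parent of }x)$ otherwise. Thus the value of $e$ at a level-$J$ cell is a sum of one entry from each $\nabla_se$. Put
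\[
\|e\|_*=\sum_s(2^s/N)^{1/r}\|\nabla_se\|_r,\qquad\theta_s=2^{-s/(2r)}.
\]

\begin{lemma}\label{lem:star}
(a) If $\|e\|_*\le E$, the entries of $\nabla_se$ of absolute value at least $\theta_sE$ have $\ell_1$ norm at most $N2^{-s/2}\theta_sE$.

(b) Let $e=\sum_qh(q)g_q$, where the $h(q)\in[-1,1]$ are $r$-wise independent with mean zero. Suppose that, for some $B\ge1$ and all $x,x'\in\mathcal X$,
\[
\|(g_q(x))_q\|_2\le b,\qquad\|(g_q(x)-g_q(x'))_q\|_2\le b\,(B2^{j_0}|x-x'|)^{\bar p}.
\]
Then $\E\|e\|_*\le CbB^{d/r}$.
\end{lemma}
\begin{proof}
In (a), the $\ell_1$ norm is at most $\|\nabla_se\|_r^r/(\theta_sE)^{r-1}$, and $\|\nabla_se\|_r^r\le N2^{-s}E^r$. In (b), Khintchine's inequality with symmetrization gives $\E\|\nabla_se\|_r\le Cb(N2^{sm})^{1/r}\min(1,B2^{-s})^{\bar p}$. Since $d/r<\bar p$, we have $\sum_s2^{sd/r}\min(1,B2^{-s})^{\bar p}\le CB^{d/r}$.
\end{proof}

A \emph{token} of weight $\Delta$ is a cell $q$, and it stands for the function $\Delta\phi_q$. The following is our key lemma.

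\begin{lemma}\label{lem:chain}
There is a constant $\gamma>0$ with the following property. Fix a level $j\le J$, a weight $\Delta\ge1/\poly(N)$, and a stream of level-$j$ tokens of total weight at most $2$. A one-pass algorithm stores a multiset of tokens and emits functions $e$ so that
\[
\sum_{\mathrm{input}}\Delta\phi_q=\sum_{\mathrm{stored}}\Delta\phi_q+\sum_{\mathrm{emitted}}e+e',\qquad
\E\Big[\sum_{\mathrm{emitted}}\|e\|_*+\|e'\|_\infty\Big]\le C\eps2^{-p|k|/4}.
\]
It can evaluate each $e$ at the time of emission. Its space in bits is
\[
O\big(N2^{-\gamma|k|}(|k|+\log(2+1/(N\Delta)))\big)+\polylog N.
\]
\end{lemma}
\begin{proof}
Let $\zeta=(\sqrt{1/2}+\sqrt{3/2})/2<1$. Choose $0<\gamma\le\bar p/8$ with $2^\gamma\zeta^\kappa<1$. If $k\le0$, store all the tokens using \eqref{eq:code}. From now on let $k\ge1$.

\emph{Algorithm.} There are stages $i=0,\dots,J'$, where $J'=O(\log N)$ satisfies $\zeta^{J'}\sqrt M\le\eps$. Stage $i$ holds a multiset of tokens and has capacity $R_i=2\lceil N2^{-\gamma(k+i)}\rceil\le2N\le M$. It also has its own $r$-wise independent hash function $h_i$ from cells to uniform signs. Input tokens enter stage $0$.

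As soon as stage $i$ holds $R_i$ distinct cells, it \emph{flushes}. It removes one token of each of these cells and chooses a perfect matching of them that satisfies Lemma~\ref{lem:scales}(iii) on $\mathcal X$. The matching depends only on the set of cells. For each removed $q$ with partner $q'$, it sends
\[
1+\tfrac12(h_i(q)-h_i(q'))\in\{0,1,2\}
\]
copies of $q$ to stage $i+1$. This preserves total weight. It emits the resulting error
\[
e=-\frac\Delta2\sum_qh_i(q)(\phi_q-\phi_{q'}).
\]
Tokens that leave the last stage are dropped, and they make up $e'$.

\emph{Weight flushed.} Let $\mu_i(q)$ be the total weight of $q$ that enters stage $i$. Let $\mu_i'(q)\le\mu_i(q)$ be the weight of $q$ that this stage flushes, and $W_i=\sum_q\mu_i'(q)\le2$. All flushed sets and matchings of stage $i$ are determined by $h_0,\dots,h_{i-1}$. Pairwise independence therefore gives
\[
\E[\mu_{i+1}(q)\mid h_0,\dots,h_{i-1},h_i(q)]=\mu_i'(q)(1+h_i(q)/2).
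\]
By Jensen's inequality, $\E\sqrt{\mu_{i+1}(q)}\le\zeta\,\E\sqrt{\mu_i(q)}$, and so $\E\sum_q\sqrt{\mu_i(q)}\le\zeta^i\sqrt{2M}$. On the other hand, each flush involves $R_i$ distinct cells, so $\mu_i'(q)\le W_i/R_i$. This implies $\sum_q\sqrt{\mu_i'(q)}\ge\sqrt{W_iR_i}$. Hence
\begin{equation}\label{eq:mass}
\E W_i\le2\min\big(1,\zeta^i\sqrt{M/R_i}\big)\le2\zeta^{2\kappa i}(M/R_i)^\kappa.
\end{equation}
In particular $\E W_{J'}\le2\eps$, so $\E\|e'\|_\infty\le C\eps2^{-jp}$.

\emph{Error.} Condition on $h_0,\dots,h_{i-1}$ and consider one flush of stage $i$. By Lemma~\ref{lem:scales}(ii) and (iii), Lemma~\ref{lem:star}(b) applies with $b=C\Delta\sigma(R_i)$ and $B=2^k(M/R_i)^{1/(2\bar p)}\le2(M/R_i)^{2/\bar p}$. Using \eqref{eq:sigma},
\[
\E\|e\|_*\le C\,R_i\Delta\cdot\eps\,2^{-kp+\gamma(k+i)}(M/R_i)^\kappa.
\]
There are $W_i/(R_i\Delta)$ flushes, and $M/R_i\le2^{km+\gamma(k+i)}$. By \eqref{eq:mass}, the expected total for stage $i$ is at most
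\[
C\eps\,2^{-kp+\gamma(k+i)}(M/R_i)^{2\kappa}\zeta^{2\kappa i}\le C\eps\,2^{-kp/4}(2^\gamma\zeta^\kappa)^{2i}.
\]
These bounds form a convergent geometric series in $i$.

\emph{Space.} By \eqref{eq:code}, stage $i$ stores its multiset in $O(R_i(k+i+\log(2+1/(N\Delta))))$ bits. Its hash function takes $O(\log N)$ bits, and it has at most one flush in progress.

It remains to find and store the matching. Apply Lemma~\ref{lem:cw} to the fewer than $m2^j$ hyperplanes that separate adjacent layers of cells. It shows that the edges have total length $O(R_i(M/R_i)^{1/m})$ in grid units. By \eqref{eq:code}, the list of displacements from each cell to its partner takes $O(R_i\log(2+M/R_i))$ bits. So we can enumerate strings of this length until one describes a suitable matching. Summing over $i$ proves the space bound.
\end{proof}

\begin{theorem}\label{thm:addoff}
Every finitely supported $\mu$ on $\Gamma$ of mass at most $1$ has an $O(N)$-bit description from which a fixed decoder evaluates a function $\hat f$ with $\|\hat f-f_\mu\|_\infty\le C\eps$. The description can be found in randomized polynomial time.
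\end{theorem}
\begin{proof}
On level $j$, round the weights $w_q$ to multiples of $\Delta=\eta_k/N$, independently and without bias. By Lemma~\ref{lem:star}(b) with $B=2^{|k|}$ and by \eqref{eq:eta}, the rounding error has expected norm $\|\cdot\|_*$ at most $C\eps2^{-|k|}$. The rounded total weight has mean at most $1$ and variance at most $\Delta$. So with probability $1-O(1/N)$ it is at most $2$ on every level.

Run Lemma~\ref{lem:chain} on each level, computing the matchings in polynomial time by Lemma~\ref{lem:cw}. The stored tokens take $O(N)$ bits in total. Let $e$ be the sum of all rounding errors and emitted functions. By Markov's inequality, with large constant probability $\|e\|_*\le E:=C\eps$ and the terms $e'$ sum to $O(\eps)$.

Round each $\nabla_se$ toward zero to multiples of $\theta_sE$. This determines $e$ on the level-$J$ cells within $\sum_s\theta_sE=O(\eps)$. By Lemma~\ref{lem:star}(a), the resulting integer vector has $\ell_1$ norm at most $N2^{-s/2}$. Its length is $2dN2^{sm}$, so by \eqref{eq:code} it takes $O((s+1)\lceil N2^{-s/2}\rceil)$ bits. The sum over $s$ is $O(N)$.
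\end{proof}

\paragraph{Multiplicative Error.}
In normal coordinates for $\|Ax\|_p^p+G_0(x)$, the rows form a measure of mass $O(1)$. Theorem~\ref{thm:addoff} then gives \eqref{eq:goal}, and the change of coordinates takes $O(\log n)$ bits. Together with Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:offline}.

\section{$\ell_p$-Subspace Sketch in a One-Pass Stream}
\subsection{Basic Step: Additive Error}
Let $L=\log_2N$. We first turn real weights into tokens online.

\begin{lemma}\label{lem:round}
Let $0<\eta\le1$ and $\Delta=\eta^2/(NL^3)$. Consider a stream of nonnegative coordinate updates to a vector $w$, with total weight at most $1$. A one-pass algorithm keeps a cache with at most $R=\lceil N/L^2\rceil$ nonzero entries and emits tokens of weight $\Delta$. Their total weight is at most $2$ with probability at least $1-1/N$. The error $z=w-\mathrm{cache}-\mathrm{tokens}$ satisfies, for every fixed vector $v$ and $u\ge1$,
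\[
\Pr\big[|\ip{v,z}|>u\eta|v|/N\big]\le2N^{-cu}.
\]
\end{lemma}
\begin{proof}
Add each update to the cache and emit all whole multiples of $\Delta$. If $R$ entries are now nonzero, let $t<\Delta$ be the smallest. Subtract $t$ from each of them, and independently emit a token for each with probability $t/\Delta$.

The cache evolves deterministically, and the amounts $t$ sum to at most $1/R$. Thus $\ip{v,z}$ is a sum of independent centered variables bounded by $\Delta|v|$, with total variance at most $|v|^2\Delta/R\le\eta^2|v|^2/(N^2L)$. Bernstein's inequality gives the tail bound. The token weight has mean at most $1$ and variance at most $\Delta$, so Chebyshev's inequality gives the other claim.
\end{proof}

\begin{theorem}\label{thm:addstream}
Given a stream of weighted points on $\Gamma$ that form a measure $\mu$ of mass $O(1)$, a one-pass algorithm computes $\hat f$ with $\E\|\hat f-f_\mu\|_\infty\le C\eps$. It uses $O(N\log\log N)$ bits in addition to the space for reading one point.
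\end{theorem}
\begin{proof}
We first obtain error $C\eps$ with large constant probability. Round each arriving weight to a multiple of $\eps^3$, independently and without bias. By Bernstein's inequality, with probability $1-o(1)$ this changes the mass and the values of $f_\mu$ on $\mathcal X$ by at most $\eps$. Rescale so that the mass is at most $1$.

Only $\poly(N)$ updates remain, so it suffices to keep cache entries to $O(L)$ bits. We will use $O(L)$ caches, which together take $O(N)$ bits. If one of the bounds on total weight used below is exceeded, the algorithm gives up. Its space bound therefore always holds.

On each level, pass the updates of Lemma~\ref{lem:scales} through Lemma~\ref{lem:round} with $\eta=\eta_k$, and feed the tokens to Lemma~\ref{lem:chain}. Take $v=(\phi_q(x))_q$ and a union bound over $x\in\mathcal X$. By \eqref{eq:eta}, with probability $1-o(1)$ the rounding errors sum to $O(\eps)$ on all of $\mathcal X$. Since $1/(N\Delta)=L^3\eta_k^{-2}$, all levels together use $O(N\log L)$ bits. With large constant probability, the terms $e'$ sum to $O(\eps)$ and the emitted functions satisfy $\sum\|e\|_*\le E:=C\eps$.

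It remains to track $\sum e$. When $e$ is emitted, do the following for each $s$. Ignore the entries of $\nabla_se$ of absolute value less than $\theta_s\|e\|_*$, and divide the others by $N2^{-s/2}E$. By Lemma~\ref{lem:star}(a), their total absolute value over the whole stream is at most $1$. Send the positive and negative parts to two copies of Lemma~\ref{lem:round}, with $\eta=1$ and fresh randomness.

Store the tokens of each copy in a Misra--Gries summary of capacity $R_s=\lceil N2^{-s/4}\rceil$. That is, whenever $R_s$ distinct indices are present, delete one token of each. Each index loses weight at most $2/R_s$. So every entry of $\nabla_s(\sum e)$ is recovered within
\[
\theta_sE+N2^{-s/2}E\,(C/N+2/R_s)\le C\eps(\theta_s+2^{-s/4}),
\]
and these errors sum to $O(\eps)$. By \eqref{eq:code}, the summaries take $\sum_sO(R_s(s+\log L))=O(N\log L)$ bits.

To bound the expected error, we combine estimates in the manner of Lepskii \cite{Lep}. Choose $I=O(L)$ with $2^I\eps\ge\|f_\mu\|_\infty$. For $0\le i<I$, a median of $O(i+1)$ runs at a coarser accuracy gives $\hat f_i$ with error at most $2^i\eps$, except with probability $4^{-i-1}$. The total space is still $O(N\log L)$, because $\sum_i(i+1)2^{-i\beta}$ converges.

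Let $g_I=0$, and let $g_i(x)$ be the point nearest to $\hat f_i(x)$ in the interval $g_{i+1}(x)\pm2^{i+1}\eps$. If all of $\hat f_i,\dots,\hat f_{I-1}$ succeed, then by induction $g_i$ has error at most $2^i\eps$, and so $g_0$ has error at most $3\cdot2^i\eps$. The least such index equals $i$ with probability at most $4^{-i}$. Hence $\hat f=g_0$ has expected error $O(\eps)$.
\end{proof}

\subsection{Coresets Near a Hyperplane}
The proof of the next lemma follows Li \cite{Li} in splitting $|t|^p$ into a smooth part and a part of small variation. The saving comes from the smaller number of cells near a hyperplane.

\begin{lemma}\label{lem:thin}
Let $\eta$ be small and $\eta\le w\le1$. Let $\mu$ on $\Gamma$ have mass at most $1$, with $f_\mu(z)\le w$ for some $z\in\Gamma$. There is a measure $\nu$ of mass at most $1$, described by $C\eta^{-\beta}w^c\log^C(1/\eta)$ bits, such that $\|f_\mu-f_\nu\|_\infty\le C\eta$.
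\end{lemma}
\begin{proof}
For each $0<\delta\le1$ there is a function $g$ with
\begin{equation}\label{eq:smooth}
\sup|g^{(l)}|\le C\delta^{-l}\quad\text{for all }l\ge0,\qquad\int_{-d}^d|(|t|^p-g)'|\le C\delta^p.
\end{equation}
To construct it, let $\chi$ be a smooth cutoff equal to $1$ on $[-d,d]$. Then $|t|^p\chi(t)=\sum_{j\ge0}2^{-jp}\omega(2^jt)$, where $\omega(t)=|t|^p(\chi(t)-\chi(2t))$ is smooth and compactly supported. Convolve with $\delta^{-1}\varphi(\cdot/\delta)$, where $\hat\varphi$ is smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$. Bernstein's inequality for band-limited functions gives the derivative bounds. All moments of $\varphi$ of positive order vanish, so the $j$-th term contributes at most $C2^{-jp}\min(1,(2^j\delta)^{p+1})$ to the integral. Summing over $j$ proves \eqref{eq:smooth}.

Put $l_0=\log(1/\eta)$. After rounding, we may assume that $\mu$ has $\poly(1/\eta)$ atoms, all on $\Gamma_1$. Suppose first that they lie in the slab $|\ip{a,z}|\le u$, where $\eta^{c_0}\le u\le d$ and $c_0\le1/(2p)$ is a small constant. Let $R$ be the number of atoms.

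Consider the cells of side $2\delta$, with $\delta\le u$ dyadic. On each cell, $a\mapsto g(\ip{a,x})$ is within $\eta^2$ of a Taylor polynomial of degree $O(l_0)$. By \eqref{eq:count}, the piecewise polynomials of this degree on the slab form a space of dimension at most $Cu\delta^{-m}l_0^m$. Choose $\delta\asymp l_0(u/R)^{1/m}$ so that this dimension is at most $R/200$.

Match the lighter half of the atoms by Lemma~\ref{lem:cw}; their weights are at most $2/R$. Along each edge $e$, transfer $y_e$ times the smaller weight from the lighter end to the heavier one. Choose $y$ by Lemma~\ref{lem:lm}. We use $c_i=0$ to preserve the integrals of all the piecewise polynomials. We use $c_i=C\sqrt{l_0}$ for the integral of $|\ip{a,x}|^p-g(\ip{a,x})$, at each $x$ in an $\eta^{2/\bar p}$-net. After replacing $y$ by $-y$ if necessary, a constant fraction of the atoms disappears. By \eqref{eq:bv} and \eqref{eq:smooth}, the error is at most
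\[
C\sqrt{l_0}\,\delta^pR^{-(1+1/m)/2}+C\eta^2\le Cl_0^{p+1/2}u^{p/m}R^{-1/\beta}+C\eta^2.
\]
Repeat until $R\le C(l_0^{p+1/2}u^{p/m}/\eta)^\beta$. For small $c_0$, the condition $\delta\le\min(u,1)$ holds throughout. The errors sum to $O(\eta)$.

In general, take $u=w^{c_0}$. The mass outside the slab is $O(w/u^p)=O(\sqrt w)$. Normalize that part and apply the above to it with $u=d$ and accuracy $\eta/\sqrt w$. Finally, round all points and weights to $O(l_0)$ bits.
\end{proof}

\subsection{Merge and Reduce}
\paragraph{Blocks.}
Let $\tau=1/(12d)$, and fix a finite $\tau$-net $\mathcal V$ of $\bS^{d-1}$ consisting of rational points. We cut the stream deterministically into blocks $b=0,1,\dots,K$. Block $b$ has a matrix $U_b$ and a reference function $G_b(x)=|U_bx|^p$, starting from $U_0=n^{-C_0}I$.

In the coordinates $y=U_bx$, each row is a weighted unit vector. Credit its weight to the nearest point of $\mathcal V$. The block ends when some $v\in\mathcal V$ has received credit $1$ during the block; a row may be divided among consecutive blocks. We then set
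\[
U_{b+1}=(1-\tau)(I+vv^\top)U_b.
\]
Let $f_b$ be the contribution of block $b$ to $F(x)=\|Ax\|_p^p$. By construction, $f_b\le CG_b$.

\begin{lemma}\label{lem:blocks}
We have $G:=\sum_bG_b\le C(F+G_0)$ and $K=O(\log n)$. Moreover, if $0\le b'-b\le t$ and $b'+t\le K$, then some $x\ne0$ satisfies $\sum_{i=b}^{b'}G_i(x)\le C2^{-ct}G_{b'+t}(x)$.
\end{lemma}
\begin{proof}
Let $y=U_bx$ be a unit vector, so that $|(I+vv^\top)y|^2=1+3\ip{v,y}^2$. If $|\ip{v,y}|\le2\tau$, then $G_{b+1}(x)\le(1-\tau/2)^p$. Otherwise every unit vector $a$ credited to $v$ has $|\ip{a,y}|\ge\tau$, so $f_b(x)\ge\tau^p$, while $G_{b+1}(x)\le2^p$. In both cases
\[
G_{b+1}\le(1-\tau/2)^pG_b+Cf_b.
\]
Summing over $b$ gives the first claim. The determinant of $U_b$ grows by the factor $2(1-\tau)^d>1$ in each step, and $\|U_b\|\le\poly(n)$ by the first claim. Hence $K=O(\log n)$.

The growth of the determinant also gives an $x\ne0$ with $|U_{b'+t}x|\ge2^{t/d}(1-\tau)^t|U_{b'}x|$. For $b\le i\le b'$ we have $|U_ix|\le(1-\tau)^{-t}|U_{b'}x|$. The last claim follows because $2^{-1/d}(1-\tau)^{-2}<1$.
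\end{proof}

We store the sequence of chosen points $v$. This takes $O(\log n)$ bits and determines all the $U_b$. Normal coordinates for any sum of the $G_b$ can therefore be recomputed when needed.

\paragraph{Algorithm Description.}
Put $\Lambda=\log(N\log n)$, $\eta=\eps/\Lambda^2$ and $S=\lceil C_1\log\Lambda\rceil$, where $C_1$ is a large constant.
\begin{enumerate}
\item Run Theorem~\ref{thm:addstream} on the current block, in the coordinates $U_bx$. When the block ends, enumerate the $O(N)$-bit descriptions of Theorem~\ref{thm:addoff}, and keep the one closest to the estimate on the level-$J$ cells. By the triangle inequality, its function $g_b$ satisfies $|g_b-f_b|\le Y_bG_b$ for a random variable $Y_b$ with $\E Y_b\le C\eps$.

\item When block $b+S$ begins, replace $g_b$ by a \emph{leaf} for the interval $I=\{b\}$. Use normal coordinates for $G_I=G_b+G_{b+S}$. In these coordinates $f_b$ has mass $O(1)$, and by Lemma~\ref{lem:blocks} it is $O(2^{-cS})$ at some point of $\Gamma$. By Lemma~\ref{lem:thin}, a measure of mass $O(1)$ described by
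\begin{equation}\label{eq:node}
\Lambda^CN(2^{-cS}+\eps^c)
\end{equation}
bits approximates $f_b$ within $\eta G_I$. Enumerate all such measures and keep the one closest to $g_b$ on an $\eta^{1/\bar p}$-net. By H\"older continuity, its function differs from $f_b$ by at most $C(Y_b+\eps)G_I$ everywhere.

\item For $h\ge1$, let $t_h=2^h(S+h)$. For each dyadic interval $I=[b,b+2^h)$, merge its two children into a node for $I$ when block $b+t_h$ begins. Use normal coordinates for $G_I=\sum_{i=b}^{b+t_h}G_i$. Find by enumeration a measure of size \eqref{eq:node} that approximates the sum of the two children within $\eta G_I$.
\end{enumerate}
A query is answered by adding the current estimate, the remaining $g_b$, and the unmerged nodes.

\paragraph{Correctness.}
We check that step 3 is possible. The later child is created at the start of block $b'=b+t_h/2$, so all descendants of $I$ involve only $G_b,\dots,G_{b'}$. Each $G_i$ occurs in at most two leaves, and in at most $S+h+1=O(\Lambda)$ nodes of any height $h$. There are $O(\Lambda)$ heights. Each leaf $I'$ is at most $CG_{I'}$, and each merge at a node $I'$ adds at most $\eta G_{I'}$. So the sum of the two children is at most $C\sum_{i=b}^{b'}G_i$. Lemma~\ref{lem:blocks} with $t=t_h/2\ge S$ and Lemma~\ref{lem:thin} now provide the required measure.

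The same count shows that all merges together contribute error at most $C\eta\Lambda^2G=C\eps G$. With the convention $G_i=0$ for $i>K$, the total error is at most
\[
C\eps G+C\sum_bY_b(G_b+G_{b+S}).
\]
In normal coordinates for $G$, the maximum of each $G_b$ on the sphere is at most $C$ times its average. Hence $\sum_b\sup_{x\ne0}G_b(x)/G(x)\le C$. The $G_b$ are deterministic, so the supremum of the error divided by $G$ has expectation $O(\eps)$. Markov's inequality and Lemma~\ref{lem:blocks} give \eqref{eq:goal}.

\paragraph{Space.}
At any time there are at most $S$ functions $g_b$, and $O(\Lambda)$ unmerged nodes of each height. Each enumeration needs only the space of one candidate and $O(\log(nN))$ further bits. For large $C_1$, the total is
\[
O\big(N\log\log N+SN+\Lambda^CN\eps^c+\log n\big).
\]
If $\log n\le N^2$, then $\Lambda=O(\log N)$, and this is $O(N\log\log N+\log n)$. Otherwise $N<\sqrt{\log n}$ and $\Lambda=O(\log\log n)$, and it is $O(\log n)$. Together with Theorem~\ref{thm:lower}, this proves Theorem~\ref{thm:stream}.

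\section{Affine $\ell_p$-Subspace Sketch}\label{sec:affine}
The affine problem of \cite{LLW} asks for a $(1\pm\eps)$-approximation to $\sum_i|b-\ip{A_i,x}|^p$ for all $(x,b)$. Here and in the next section we allow $d\ge1$. As observed in \cite{LLW}, appending a constant column reduces this to the ordinary problem in dimension $d+1$, which gives the upper bounds.

For the lower bounds, we modify the reduction of Section~\ref{sec:lower} in dimension $d+1$. Partition $\bS^d$ into $O(1)$ pieces, each of which can be rotated into the cap $\{a_{d+1}\ge0.9\}$. Use separate sketches for each piece, and rotate the queries accordingly. Before rounding, scale each point so that its last coordinate is $1$, and adjust its weight by the corresponding bounded factor. All rows now have the same last coordinate, and the rest of the reduction is unchanged. The term $\log n$ again comes from the zero set of a single row.

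\begin{theorem}\label{thm:affine}
Theorems~\ref{thm:offline} and~\ref{thm:stream} hold for the affine problem with $\beta$ replaced by $2d/(d+2p+1)$.
\end{theorem}

\section{Point Estimation for SVMs}
The input consists of $n'\le n$ examples $(x_i,y_i)\in\R^d\times\{\pm1\}$ with $|x_i|\le1$. We must estimate
\[
\frac\lambda2|(\theta,b)|^2+\frac1{n'}\sum_i\max\{0,1-y_i(\ip{\theta,x_i}+b)\}
\]
within $\eps$, simultaneously for all $|(\theta,b)|\le2$. The regularizer is known exactly. The connection with $\ell_1$ sketches is due to \cite{LLW}.

\paragraph{Upper Bound.}
Treat the two labels separately and write $\max(0,t)=(t+|t|)/2$. The linear part needs $O(1)$ numbers. The other part is $f_\mu$ for a measure of bounded mass in dimension $d+1$, with $p=1$. Offline, apply Theorem~\ref{thm:addoff}. In a stream, round the points to multiples of $\eps$ and apply Theorem~\ref{thm:stream}.

\paragraph{Lower Bound.}
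Let all labels be $1$, and let $(u,v)$ be a unit vector. The hinge losses at $(\theta,b)=(-u,1-v)$ and $(u,1+v)$ add up to $\frac1{n'}\sum_i|\ip{u,x_i}+v|$. The reduction of Sections~\ref{sec:lower} and~\ref{sec:affine} uses points $(x_i,1)$ with $|x_i|\le1$, and it needs only additive error $O(\eps)$ per unit of mass. It therefore applies here, once we also store $n'$ in $O(\log(1/\eps))$ bits.

\begin{theorem}\label{thm:svm}
Let $d\ge1$ be constant and $n\ge\eps^{-C}$. The optimal size of a data structure that answers all SVM point queries is $\Theta(\eps^{-2d/(d+3)})$ bits. In one pass, $\Omega(\eps^{-2d/(d+3)}\log\log(1/\eps))$ bits are necessary, and $O(\eps^{-2d/(d+3)}\log\log(1/\eps)+\log n)$ bits suffice.
\end{theorem}

\end{document}
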